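\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{{\restriction}}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bP}{\boldsymbol\Pi}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\sword}{0^{\mathrm{sword}}}
\newcommand{\hg}{0^{\mathrm{hg}}}

\title{The complexity of membership in the core model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
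Mitchell showed that $K\cap H_{\omega_1}$ is $\Delta^1_5$ and need not be a finite Boolean combination of $\Sigma^1_4$ sets. We ask which infinitary Boolean operations suffice. Below $\sword$, the countable sets of ordinals in $K$ are obtained from a sequence of $\Sigma^1_4$ sets by a $\Sigma^1_3$ operation. It is consistent that no $\Pi^1_3$ operation will do, even with real parameters. With $n$ strong cardinals, where $K\cap H_{\omega_1}$ is known to be $\Delta^1_{n+5}$, the lower bound holds with all indices raised by $n$.
\end{abstract}
\maketitle

The reals of the core model $K$ form a $\Sigma^1_3$ set. The other members of $K$ which are countable in $V$ are harder to recognize. Mitchell \cite{M} showed that, if no inner model has a cardinal with $o(\kappa)=\kappa^{++}$, then the countable initial segments of $K$ form a $\Pi^1_4$ set and $K\cap H_{\omega_1}$ is $\Delta^1_5$. His main theorem gives a model in which the first set is not $\Sigma^1_4$, and a model in which the second is not a finite Boolean combination of $\Sigma^1_4$ sets. We locate $K$ between these combinations and $\Delta^1_5$ by allowing infinitary operations and measuring their complexity.

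\begin{definition}
A relation $c\subset\omega^2$ \emph{codes} $x\in H_{\omega_1}$ if it is isomorphic to the membership relation on the transitive closure of $\{x\}$. We identify a subset of $H_{\omega_1}$ with the set of codes of its members. For a pointclass $\Gamma$, a set $A$ of reals is a \emph{$\Gamma$-combination} of the sets $A_k$, $k<\omega$, if there is $B\subset\mathcal P(\omega)$ in $\Gamma$ such that
\[
c\in A\iff\{k:c\in A_k\}\in B.
\]
\end{definition}

Clopen sets $B$ give the finite Boolean combinations, and Borel sets give the $\sigma$-algebra generated by the $A_k$. Everything obtained from the $A_k$ by repeated use of complements and the Suslin operation is a $\bD^1_2$-combination. At the other end, a $\Sigma^1_4$-combination of a uniformly $\Sigma^1_4$ sequence is $\Delta^1_5$.

We begin with upper bounds, so assume for now that there is no inner model with $o(\kappa)=\kappa^{++}$. Write $K=L[\E]$ and $J_\alpha=J_\alpha[\E]$. For a premouse $P$ we write $\E^P$ and $J^P_\alpha$ for the corresponding objects, and $P\|\alpha$ for the initial segment including $\E^P_\alpha$. A premouse is \emph{strong} if it is an initial segment of a universal weasel. We use two facts from Jensen's theory, as presented in \cite{Z}.

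\begin{itemize}
\item[(A)] The countable mice form a $\Pi^1_2$ set, and the countable strong mice form a $\Pi^1_3$ set. Indeed, a mouse $P$ is strong just when every premouse which end extends $P$ and is iterable beyond $P$ is a mouse whose core end extends $P$ \cite[\S\S7.1, 8.3]{Z}, and it is enough to test countable premice.
\item[(B)] $K$ is universal, and every universal weasel is a simple (that is, non-dropping) normal iterate of $K$ \cite[Theorem 7.4.9 and p.~275]{Z}.
\end{itemize}

Under our assumption, an iteration as in (B) consists of ultrapowers $K_{i+1}=\Ult(K_i,U_i)$ by normal measures $U_i$ from the sequence of $K_i$, with increasing critical points $\kappa_i$. Let $\pi_i\colon K\to K_i$ be the iteration map. The iteration need not belong to $K$. The next lemma controls it by the familiar device of applying $\Sigma^1_1$ boundedness to the iterates of a countable model.

\begin{lemma}\label{bound}
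Let $\rho$ be regular in $K$, with $\tau=\rho^{+K}<\omega_1$. Let $\U$ be the set of total measures on $\E$ with critical point below $\rho$. Let $D$ be the set of $\beta\in(\rho,\tau)$ such that $J_\beta$ is a model of $\mathrm{ZFC}^-$ with largest cardinal $\rho$ and $\U\in J_\beta$. If $W$ is a simple normal iterate of $K$, then one of the following holds.
\begin{enumerate}
\item $\tau$ is a limit of cardinals of $W$.
\item There is $j<\tau$ such that $\kappa_i<\pi_i(\rho)$ for $i<j$, and all later critical points are at least $\pi_j(\rho)$. Moreover $\pi_j$ fixes $\tau$, and it fixes every limit point $\mu>j$ of $D$ which has cofinality $\omega$ in $K$.
\end{enumerate}
In either case $\tau$ is a cardinal of $W$.
\end{lemma}

\begin{proof}
Since $o(\kappa)<\kappa^{++}$ in $K$ for every $\kappa$, we have $\U\in J_\tau$. Taking elementary submodels of $J_\tau$ shows that $D$ is unbounded in $\tau$. Let $j$ be least such that $\kappa_j\ge\min(\tau,\pi_j(\rho))$, or the index of the last model if there is no such stage. If $\{\kappa_i:i<j\}$ is cofinal in $\tau$, then (1) holds. Otherwise $j<\tau$. We show that
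\begin{equation}\label{bd}
\text{if $\alpha<\beta<\beta'$, with $\beta,\beta'\in D$ and $j<\beta'$, then $\pi_j(\alpha)<\beta'$.}
\end{equation}

Put $N=J_\beta$, and let $N_i$ be the union of the sets $\pi_i(y)$ for transitive $y\in N$. Each $y\in N$ has size at most $\rho$ in $N$, the cardinal $\rho$ is regular in $K$, and $(H_\rho)^K=J_\rho\in N$. Hence $(y^{<\rho})^K\in N$. So for $i<j$, every function in $K_i$ from $\kappa_i$ into $\pi_i(y)$ belongs to $N_i$, and therefore $N_{i+1}=\Ult(N_i,U_i)$. Thus $(N_i:i\le j)$ is an iteration of $N$ by measures taken from the images of $\U$. By the same computation, every putative iteration of $N$ of this kind is induced by an iteration of $K$, so its models are well founded.

Let $g$ be $\Col(\omega,\rho)$-generic over the countable model $J_{\beta'}$, and let $d\in J_{\beta'}[g]$ be a real coding $N$, $\U$ and $j$. Consider the linear orders of $\omega$ which are isomorphic to the ordinals of the $j$th model of such a putative iteration. They form a $\Sigma^1_1(d)$ set of well orders, so their lengths are less than the first $d$-admissible ordinal above $\omega$. This ordinal is at most $\beta'$, since $J_{\beta'}[g]$ is admissible. As $\pi_j(\alpha)\in N_j$, this proves \eqref{bd}.

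By \eqref{bd}, both $\tau$ and the ordinals $\mu$ in (2) are closed under $\pi_j$. The map $\pi_j$ is continuous at these ordinals, so it fixes them. In particular $\pi_j(\rho)<\tau$, and so the later critical points are at least $\pi_j(\rho)$. It follows that $\tau$ is the successor of $\pi_j(\rho)$ in $W$ as well as in $K_j$.
\end{proof}

We now use cardinals to tell $K$ from its iterates. Cardinals serve a related purpose in V\"a\"an\"anen and Welch \cite{VW}. Recall that $\sword$ exists if some mouse has a measure of order one.

\begin{proposition}\label{upper}\leavevmode
\begin{enumerate}
\item If there is no inner model with $o(\kappa)=\kappa^{++}$, then $K\cap H_{\omega_1}$ is a $\Sigma^1_4$-combination of a uniformly $\Sigma^1_4$ sequence.
\item If $\sword$ does not exist, then the set of $x\in K\cap H_{\omega_1}$ which are sets of ordinals is a $\Sigma^1_3$-combination of a uniformly $\Sigma^1_4$ sequence.
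\end{enumerate}
\end{proposition}

\begin{proof}
Some of the sets $A_k$ will record which pairs belong to $c$, and whether $c$ codes a set of the required kind. Thus $B$ can refer to the coded set $x$. Let $\nu$ be the rank of $x$. Every ordinal $\xi\le\nu$ is the rank of a point of $c$. So, given finitely many $\Sigma^1_4$ properties of countable ordinals, we can also let $B$ refer to their truth values at all tuples of ordinals $\le\nu$.

Let $R(\xi)$ say that $\xi$ is an ordinal of some countable strong mouse in which it is not a cardinal. This is $\Sigma^1_4$ by (A). If $\xi<\omega_1$ is not a cardinal of $K$, then an initial segment of $K$ witnesses $R(\xi)$. If $\xi$ is the successor in $K$ of a regular cardinal, then $R(\xi)$ fails, by (B) and Lemma~\ref{bound}.

For clause (1), we show that $x\in K$ if and only if
\begin{itemize}
\item[($*$)] there is a countable strong mouse $P$, with $x,\nu\in P$, such that $R(\tau)$ fails whenever $\tau\le\nu$ is the successor in $P$ of a regular cardinal.
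\end{itemize}
This condition is $\Sigma^1_4$ in $c$ and the truth values of $R$. If $x\in K$, then it is witnessed by any countable initial segment of $K$ which contains $x$ and $\nu$ and is correct about cardinals and regularity up to $\nu$.

Conversely, let $P$ witness ($*$), and let $W$ be a simple normal iterate of $K$ which end extends $P$. Suppose that the iteration has two critical points $\kappa_0<\kappa_1\le\nu$, and put $\tau=(\kappa_0^{++})^{K_1}$. Then $\tau<\kappa_1$, so $\tau=(\kappa_0^{++})^P$. But
\[
\kappa_0^{+K}<\tau<\pi_1(\kappa_0)<(\kappa_0^{++})^K,
\]
so $R(\tau)$ holds, contrary to ($*$). Hence at most one critical point is $\le\nu$, and $x$ lies in $K_0$ or in $K_1$. Both models are contained in $K$.

\medskip
For clause (2) we use the indexing of \cite[Chapters 4--7]{Z}. A measure $\E^P_\tau$ then has the largest cardinal of $J^P_\tau$ as its critical point, so a total measure on $\kappa$ has index $\kappa^+$. We will describe the total measures of $K$ by questions about ordinals.

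Suppose that $J^P_\tau$ has a largest cardinal $\kappa$. Let $d_0<d_1<\cdots$ enumerate those $\beta\in(\kappa,\tau)$ for which $J^P_\beta$ is a model of $\mathrm{ZFC}^-$ with largest cardinal $\kappa$. Call $\sup_{l<\omega}d_{\omega\cdot\xi+l}$, when it exists and is less than $\tau$, the \emph{label} of the $\xi$th subset of $\kappa$ in the canonical well order of $J^P_\tau$. We use two more $\Sigma^1_4$ properties.
\begin{itemize}
\item $S(\kappa,\tau)$: there is a countable strong mouse $P$ such that $\E^P_\tau$ is a measure on $\kappa$.
\item $S(\kappa,\tau,\mu)$: there is such a $P$ in which $\mu$ is the label of a member of $\E^P_\tau$.
\end{itemize}

Let $\kappa$ be inaccessible in $K$, with $\tau=\kappa^{+K}<\omega_1$. Then the $d_\xi$ of $K$ enumerate the set $D$ of Lemma~\ref{bound}, for $\rho=\kappa$. Every subset of $\kappa$ in $K$ has a label, and the labels are limit points of $D$ which have cofinality $\omega$ in $K$. We claim that, for every label $\mu$ of $K$,
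\begin{equation}\label{read}
\begin{aligned}
S(\kappa,\tau)&\iff\E_\tau\ne\emptyset,\\
S(\kappa,\tau,\mu)&\iff\text{$\mu$ is the label of a member of $\E_\tau$.}
\end{aligned}
\end{equation}
The implications from right to left are witnessed by $K\|\tau$. For the converses, let $P$ witness $S(\kappa,\tau)$, and let $W$ be a simple normal iterate of $K$ which end extends $P$. Since $\kappa$ is the largest cardinal of $J^W_\tau$, case (2) of Lemma~\ref{bound} holds, with $\pi_j(\kappa)=\kappa$. Thus $\kappa_i<\kappa$ for $i<j$. So $j\le\kappa$, and $\pi_j$ fixes every label. The measure with index $\tau$ is not used at stage $j$, because $\E^W_\tau\neq\emptyset$. Hence $P\|\tau=\pi_j(K\|\tau)$, and \eqref{read} follows by elementarity.

We now show that a set $x$ of ordinals, of countable rank $\nu$, is in $K$ if and only if there is a countable mouse $M$ with $x,\nu\in M$ which has the following properties whenever $\kappa$ is inaccessible in $M$ and $\tau=\kappa^{+M}\le\nu$.
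\begin{enumerate}
\item[(i)] $R(\tau)$ fails.
\item[(ii)] $\E^M_\tau\ne\emptyset$ if and only if $S(\kappa,\tau)$.
\item[(iii)] For every label $\mu$ of $J^M_\tau$, the set with label $\mu$ is in $\E^M_\tau$ if and only if $S(\kappa,\tau,\mu)$.
\end{enumerate}
Since $M$ is not required to be strong, this condition is $\Sigma^1_3$ in $c$ and the truth values of $R$ and $S$. If $x\in K$, then a sufficiently long countable initial segment of $K$ is a witness, by \eqref{read}.

Let $M$ be any witness. If $\E^M$ agrees with $\E$ below the height of $M$, then $x\in K$. Otherwise let $\tau$ be the first index at which they differ, and coiterate $M$ with $K$. As $K$ is universal, the $M$ side is simple, and its last model is an initial segment of the last model on the $K$ side. The index $\tau$ is a cardinal in the last model of any side which uses it, so it is a cardinal in the last model on the $M$ side. That side is simple and uses only indices $\ge\tau$, so $\tau$ is a cardinal of $M$. Thus $\tau=\kappa^{+M}$, where $\kappa$ is the critical point of a measure with index $\tau$, and $\kappa$ is inaccessible in $M$.

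If $\tau\le\nu$, then (i) shows that $\tau$ is a cardinal of $K$. So $\tau=\kappa^{+K}$ and $\kappa$ is inaccessible in $K$. Now (ii), (iii) and \eqref{read} give $\E^M_\tau=\E_\tau$, a contradiction. Hence $\tau>\nu$, and acceptability gives $x\in J^M_\tau=J_\tau\subset K$.
\end{proof}

Our main theorem shows that $\Sigma^1_3$ cannot be replaced by $\Pi^1_3$ in clause (2). Mitchell obtains his lower bounds from the $\Sigma^1_3$ correctness of iterates of $K$. We use tree representations instead, which are available at every level of the projective hierarchy. We now drop the assumption about $o(\kappa)$, fix $n<\omega$, and put $m=n+4$.

\begin{theorem}[Martin--Solovay for $n=0$; Woodin for $n>0$]\label{trees}
Suppose that there are $n$ strong cardinals, and that $\theta$ is an infinite cardinal with $2^{2^\kappa}\le\theta$ for each of them. Suppose that $\delta>\theta$ is regular and every set in $H_\delta$ has a sharp. Let $V_1$ be a $\Col(\omega,\theta)$-generic extension of $V$, and let $\C=\Col(\omega,{<}\delta)$. Then for every $\Sigma^1_{m-1}$ formula $\varphi$ there is a tree $T\in V_1$ such that $\C$ forces over $V_1$ that $p[T]=\{w:\varphi(w)\}$.
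\end{theorem}

For $n=0$, every real of the $\C$-extension has a sharp. The Martin--Solovay tree \cite[\S15]{Ka} is definable there without parameters, so it lies in $V_1$ by homogeneity. For $n>0$, see \cite[\S4]{St} or \cite[\S3]{W}.

We keep this notation. A \emph{small extension} of $V_1$ is a generic extension, possibly trivial, by a poset of size less than $\delta$. For such a poset $\PP$, the product $\PP\times\C$ is equivalent to $\C$. So a $\C$-extension of a small extension of $V_1$ is itself a $\C$-extension of $V_1$. By homogeneity, all these models satisfy the same statements about members of $V_1$. In particular, the trees of Theorem~\ref{trees} work in all of them.

\begin{lemma}\label{persist}
Let $V'$ be a small extension of $V_1$. Let $e\colon V'\to M'$ be an elementary embedding into a transitive class, definable in $V'$, with $e(\delta)=\delta$. Let $\Q\in V'$ be a poset of size less than $\delta$, let $\dot w$ be a $\Q$-name for a real, and let $\sigma$ be a $\Sigma^1_m$ formula. Then, in $V'$,
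\[
(p,1)\Vdash_{\Q\times\C}\sigma(\dot w)\quad\Longrightarrow\quad(e(p),1)\Vdash_{e(\Q)\times\C}\sigma(e(\dot w)).
\]
\end{lemma}

\begin{proof}
Write $\sigma(w)$ as $\exists u\,\neg\varphi(u,w)$, where $\varphi$ is $\Sigma^1_{m-1}$, and let $T$ be the tree for $\varphi$. Let $h\times G$ be generic over $V'$ for $e(\Q)\times\C$, with $e(p)\in h$, and put $w=e(\dot w)^h$. This filter is also generic over $M'$. By elementarity, $M'[h][G]$ satisfies $\neg\varphi(u,w)$ for some $u$, and $e(T)$ projects to $\varphi$ there.

Suppose that $\varphi(u,w)$ holds in $V'[h][G]$. Then $(u,w)\in p[T]$, and applying $e$ to the ordinals along a branch shows that $(u,w)\in p[e(T)]$. By the absoluteness of well foundedness this is also true in $M'[h][G]$, a contradiction. So $u$ witnesses $\sigma(w)$ in $V'[h][G]$.
\end{proof}

The passage from $T$ to $e(T)$ is a standard step; compare \cite[\S3]{W}. Below, $\hg$ denotes Schindler's ``zero hand-grenade,'' the sharp for an inner model with a proper class of strong cardinals. If it does not exist, then $K$ exists and is unchanged by set forcing \cite{S}.

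\begin{theorem}\label{main}
Assume that $\hg$ does not exist, that $V=K$, and that there are $n$ strong cardinals. Let $\delta$ be a regular cardinal above them such that every set in $H_\delta$ has a sharp. Let $N$ be a $\Col(\omega,{<}\delta)$-generic extension of $V$, and put $m=n+4$.
\begin{enumerate}
\item Suppose that $\delta=\kappa^{++}$, where $\kappa$ is a measurable cardinal above the $n$ strong cardinals. Then in $N$ the set of countable initial segments of $K$ is not $\Sigma^1_m$.
\item Suppose that $\delta=\lambda^+$, where $\lambda$ is the supremum of an increasing $\omega$-sequence of measurable cardinals above the $n$ strong cardinals. Then in $N$ the set $K\cap H_{\omega_1}$ is not the intersection of any family of finite Boolean combinations of $\Sigma^1_m$ sets.
\item Suppose that $\delta$ is an inaccessible limit of measurable cardinals. Then in $N$ the set of countable initial segments of $K$ is not $\bS^1_m$. Moreover, neither $K\cap H_{\omega_1}$ nor the set of its members which are sets of ordinals is a $\bP^1_{m-1}$-combination of $\bS^1_m$ sets.
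\end{enumerate}
\end{theorem}

For $n=0$, the hypotheses are those of the two clauses of Mitchell's main theorem and of its boldface version. Clause (1) is then his result, while clauses (2) and (3) strengthen his conclusions. The idea of iterating measures according to a generic pattern also comes from \cite{M}.

\begin{proof}
In each clause, suppose that there is a definition of the forbidden kind. Choose $\theta\ge2^{2^\omega}$ as in Theorem~\ref{trees}. In clauses (1) and (2), take $\theta$ below the given measurable cardinals. In clause (3), combine the parameters of the definition into one real $z$, and take $\theta<\delta$ so large that $z$ is added by $\Col(\omega,{\le}\theta)$. Let $V_1\subset N$ be the corresponding intermediate model. The supposed definition is then correct in every $\C$-extension of a small extension of $V_1$, and the core model of each such model is $V$.

We first treat initial segments, in clauses (1) and (3). Let $U\in V$ be a normal measure on $\kappa$, where in clause (3) we take any measurable $\kappa\in(\theta,\delta)$. The ultrapower map of $U$ extends to an embedding $e$ of $V_1$ which fixes $\delta$ and all reals. Let $y$ be an initial segment of $K$, of height less than $\kappa^{++}$, with $U\in y$. Apply Lemma~\ref{persist} to a name for a code of $y$, together with the parameter. It shows that $e(y)$ is also an initial segment of $K$. Since $e(y)$ is at least as tall as $y$, we get $U\in e(y)\subset\Ult(V,U)$, which is impossible.

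\medskip
The results on membership share a common setting. We will choose in $V$ a sequence of sets $M_j$ of measurable cardinals above $\theta$, with $\sup M_j<\min M_{j+1}$. Put $\nu=\sup\bigcup_jM_j$ and $X=\prod_{j<\omega}M_j$, the product being reinterpreted in each extension. We order $X$ pointwise, and regard each $x\in X$ also as a cofinal subset of $\nu$.

Let $\Q$ be the poset of finite injective sequences from $\nu$. It adds a bijection $h\colon\omega\to\nu$. Let $c(x,h)$ be the code for $x$ in which $0$ stands for $x$ and $i+1$ stands for $h(i)$. Fix $\Sigma^1_m$ formulas $\sigma_k$. In clause (2) they list all such formulas without parameters. In clause (3) they define, from $z$, the sets being combined. For $x\in X$ in a small extension $V'$ of $V_1$, put
\[
\Theta(x)=\{(k,p):(p,1)\Vdash_{\Q\times\C}\sigma_k(c(x,\dot h))\}.
\]
If $x\in V_1$, then $\Theta(x)$ is the same in $V'$ as in $V_1$, since a $\C$-extension of $V'[h]$ is a $\C$-extension of $V_1[h]$. If $h$ is generic over $V'$, then by homogeneity every $\C$-extension of $V'[h]$ satisfies
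\begin{equation}\label{truth}
\sigma_k(c(x,h))\iff\exists p\subset h\ (k,p)\in\Theta(x).
\end{equation}

\begin{claim}\label{mono}
Suppose that the members of the sets $M_i$ remain measurable in $V'$. Let $x\le y$ be in $X\cap V'$, with $x\res j=y\res j$, and let $\ran p\subset\min M_j$. If $(k,p)\in\Theta(x)$, then $(k,p)\in\Theta(y)$. If $(k,q)\in\Theta(x)$ for some $q\supset p$, then $(k,q')\in\Theta(y)$ for some $q'\supset p$.
\end{claim}

To prove this, form an iterated ultrapower $e$ of $V'$ in $\omega$ stages. At stage $i$, if $x(i)<y(i)$, iterate a normal measure on $x(i)$ in the current model for $y(i)$ steps. The earlier stages fix the inaccessible cardinals $x(i)$ and $y(i)$, stage $i$ sends $x(i)$ to $y(i)$, and the later stages do not move $y(i)$; see \cite[\S19]{Ka}. Hence $e(x)=y$, $e(\nu)=\nu$, and $e(p)=p$.

Also $e(\delta)=\delta$. If $\delta=\nu^+$, this is because $e(\delta)$ is the successor of $\nu$ in an inner model. If $\delta$ is inaccessible, it follows from the usual count of representing functions, as the iteration has length at most $\nu$. By Lemma~\ref{persist}, $(k,q)\in\Theta(x)$ implies $(k,e(q))\in\Theta(y)$ for every $q$. Both assertions of the claim follow.

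\medskip
We now prove clause (2). Let $(\mu_j:j<\omega)$ be the given measurable cardinals, and put $M_j=\{\mu_{2j},\mu_{2j+1}\}$. For $s\subset\omega$, let $x_s\in X$ take the larger value at $j$ just when $j\in s$. Then $x_s\in K$ if and only if $s\in V$. There are no parameters, so homogeneity shows that the restriction of $\Theta$ to $X\cap V$ belongs to $V$.

A \emph{cube} is an interval $[a,b]=\{s:a\subset s\subset b\}$ with $a,b\in V$, $a\subset b\subset\omega$, and $b\setminus a$ infinite. Order the cubes by inclusion. Fix $k$ and $p$, and choose $j$ with $\ran p\subset\mu_{2j}$. On a cube with $a\cap j=b\cap j$, Claim~\ref{mono} shows that the truth values of
\begin{equation}\label{two}
(k,p)\in\Theta(x_s)\qquad\text{and}\qquad\exists q\supset p\ (k,q)\in\Theta(x_s)
\end{equation}
are increasing functions of $s\in V_1$. Choose $d\in V$ between $a$ and $b$, with $d\setminus a$ and $b\setminus d$ infinite. An increasing function with two values is constant on $[a,d]$ or on $[d,b]$. Splitting twice in this way, we see that there is a dense set of cubes on which both truth values in \eqref{two} are constant. This dense set can be taken in $V$, since constancy is decided by the endpoints.

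The dense sets of cubes in $V$ are countable in $V_1$. So $V_1$ has a decreasing sequence of cubes which meets them all. Let $s$ lie in every cube of the sequence. Then $s\notin V$, since the cubes omitting any given real of $V$ are dense. Let $h$ be $\Q$-generic over $V_1$, and work in a $\C$-extension of $V_1[h]$.

Given $l<\omega$, choose $p\subset h$ such that for each $k<l$, either $(k,p)\in\Theta(x_s)$ or no $q\supset p$ has $(k,q)\in\Theta(x_s)$. Choose a cube $[a,b]$ of the sequence on which the truth values in \eqref{two} are constant for all $k<l$. By \eqref{truth}, the codes $c(x_a,h)$ and $c(x_s,h)$ satisfy the same formulas $\sigma_k$ for $k<l$, and $x_a\in K$. Thus every finite Boolean combination of $\Sigma^1_m$ sets which contains $K\cap H_{\omega_1}$ also contains $c(x_s,h)$. Since $x_s\notin K$, this proves clause (2).

\medskip
It remains to prove the second assertion of clause (3). If it fails, then there is a $\Pi^1_{m-1}(z)$ set $B$ such that, for every code $c$ of a set $x$ of ordinals,
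\begin{equation}\label{def}
x\in K\iff\{k:\sigma_k(c)\}\in B.
\end{equation}
Choose in $V$ measurable cardinals $\theta<\theta_0<\theta_1<\cdots$ below $\delta$, and sets $M_j\subset(\theta_j,\theta_{j+1})$ of measurable cardinals, where $M_j$ has order type $\theta_j^+$. Thus $\nu=\sup_j\theta_j<\delta$. We first find a large part of $X$ on which $\Theta$ is continuous.

Work in $V_1$. For $u\in\prod_{i<j}M_i$, let $F(u)$ be the set of pairs $(k,p)$ such that $\ran p\subset\theta_j$ and $(k,p)\in\Theta(x)$ for some $x\in X\cap V_1$ extending $u$. Choose one such $x$ for each triple $(u,k,p)$, and call it a \emph{witness of level $j$}. There are at most $\theta_i$ witnesses of levels $j\le i$, so their $i$th coordinates are bounded in $M_i$. Hence there is $a\in X$ such that $x(i)\le a(i)$ whenever $x$ is a witness of level at most $i$. Since $V_1$ is an extension of $V$ by a poset of size $\theta$, we may increase $a$ so that $a\in V$.

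Let $a_i(\xi)$ be the $\xi$th member of $M_i\setminus a(i)$. Put $a^+(i)=a_i(\theta_i)$. For $r\in\prod_i\theta_i$, put $x_r(i)=a_i(r(i))$, so that $a\le x_r\le a^+$.

\begin{claim}\label{cont}
Let $V'$ be a small extension of $V_1$ in which the members of the sets $M_i$ remain measurable. Let $r\in V'\cap\prod_i\theta_i$, and let $h$ be $\Q$-generic over $V'$. Then, in every $\C$-extension of $V'[h]$, the set $\{k:\sigma_k(c(x_r,h))\}$ is equal to
\[
b(r,h)=\{k:\exists j\ \exists p\subset h\ \ (k,p)\in F(x_r\res j)\}.
\]
\end{claim}

By \eqref{truth}, it is enough to show that if $\ran p\subset\theta_j$ and $u=x_r\res j$, then $(k,p)\in\Theta(x_r)$ just when $(k,p)\in F(u)$. If $(k,p)\in F(u)$, then its witness extends $u$ and is pointwise at most $x_r$. So $(k,p)\in\Theta(x_r)$ by Claim~\ref{mono}. Conversely, let $y$ agree with $u$ below $j$ and with $a^+$ from $j$ on. Then $y\in V_1$ and $x_r\le y$. By Claim~\ref{mono}, $(k,p)\in\Theta(x_r)$ implies $(k,p)\in\Theta(y)$, and hence $(k,p)\in F(u)$. This proves the claim.

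Choose in $V$ a sequence of normal measures on the cardinals $\theta_j$, and let $U_j$ be the measures which they generate in $V_1$. Let $\PP\in V_1$ be the diagonal Prikry forcing for $(U_j:j<\omega)$, which adds a new sequence $r\in\prod_j\theta_j$. We use two facts about it. It adds no bounded subsets of $\nu$ \cite[\S1.3]{G}. Also, over any transitive model of ZFC, a sequence with $\theta_{j-1}<r(j)<\theta_j$ for all $j$ is generic if, for every sequence $(Y_j:j<\omega)$ of measure one sets in the model, $r(j)\in Y_j$ for all but finitely many $j$ \cite{F}. Here we put $\theta_{-1}=\theta$.

By the first fact, Claim~\ref{cont} applies to $V'=V_1[r]$ when $r$ is $\PP$-generic. In that case $x_r\notin K$, so \eqref{def} gives $b(r,h)\notin B$. Let $T\in V_1$ be a tree for the complement of $B$, given by Theorem~\ref{trees}. By the absoluteness of well foundedness,
\begin{equation}\label{forced}
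\Vdash_{\PP\times\Q}\ b(\dot r,\dot h)\in p[T].
\end{equation}
Since $\PP\times\Q$ has size less than $\delta$, some subtree $T_0\subset T$ of size less than $\delta$ also satisfies \eqref{forced}. After renaming its ordinals, we may assume that $T_0$ has rank less than $\delta$. We still have $p[T_0]\subset p[T]$ in every extension.

In $V_1$, take a transitive model $H$ of size $\nu$ and an elementary embedding $\iota\colon H\to V_\delta$. Arrange that the range of $\iota$ includes $V_\nu$ and contains $\nu$, $T_0$, $F$, $(a_i:i<\omega)$ and $(U_j:j<\omega)$. Then $\iota$ fixes all of these objects except possibly $T_0$. List the sequences of measure one sets in $H$ as $(Y^\alpha_j:j<\omega)$ for $\alpha<\nu$, and put
\[
Z_j=(\theta_{j-1},\theta_j)\cap\bigcap_{\alpha<\theta_{j-1}}Y^\alpha_j\ \in\ U_j.
\]
Since $\theta<\theta_0$, there is a sequence in $V$ of measure one subsets of the sets $Z_j$. We can therefore choose $r\in V$ with $r(j)\in Z_j$ for every $j$. By the second fact, $r$ is generic over $H$ for $\iota^{-1}(\PP)$.

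Let $h$ be $\Q$-generic over $V_1$, and so also over $H[r]$. By elementarity, $H[r][h]$ satisfies $b(r,h)\in p[\iota^{-1}(T_0)]$. Applying $\iota$ along a branch gives $b(r,h)\in p[T_0]\subset p[T]$. Thus $b(r,h)\notin B$ in any $\C$-extension of $V_1[h]$. By Claim~\ref{cont}, now with $V'=V_1$, and by \eqref{def}, we conclude that $x_r\notin K$. But $r$ and $(a_i:i<\omega)$ belong to $V$, so $x_r\in V=K$. This contradiction completes the proof.
\end{proof}

The upper bound to compare with in the presence of strong cardinals comes from Hauser and Schindler \cite{HS}. In the form given in \cite{S}, it says that if $\hg$ does not exist, $\omega_1$ is inaccessible in $K$, and $J_{\omega_1}$ has exactly $n$ strong cardinals, then $J_{\omega_1}=K\cap H_{\omega_1}$ is $\Delta^1_{n+5}$ in the codes.

\begin{corollary}\leavevmode
\begin{enumerate}
\item Relative to an inaccessible limit of measurable cardinals, it is consistent that the sets of ordinals in $K\cap H_{\omega_1}$ form a $\Sigma^1_3$-combination of $\Sigma^1_4$ sets, but not a $\bP^1_3$-combination of $\bS^1_4$ sets.
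\item Relative to $n$ strong cardinals with an inaccessible limit of measurable cardinals above them, it is consistent that $K\cap H_{\omega_1}$ is $\Delta^1_{n+5}$ but is not a $\bP^1_{n+3}$-combination of $\bS^1_{n+4}$ sets. In particular, it then lies outside the $\sigma$-algebra generated by the $\bS^1_{n+4}$ sets, and even outside their closure under complements and the Suslin operation.
\end{enumerate}
\end{corollary}

\begin{proof}
As in \cite{M}, we may pass to an inner model which has the same large cardinals and satisfies $V=K$. We may also assume that $\sword$ in clause (1), or $\hg$ in clause (2), does not exist, since otherwise iterating away its top extender leaves a suitable inner model. Set forcing adds neither object. Clause (1) now follows from Proposition~\ref{upper} and Theorem~\ref{main}(3).

For clause (2), use the first $n$ strong cardinals, and let $\delta$ be the least inaccessible limit of measurable cardinals above them. A cardinal which is strong up to a strong cardinal is strong, and a cardinal which is strong in $V_\delta$ is an inaccessible limit of measurable cardinals. Hence $V_\delta$ has exactly $n$ strong cardinals. As $\delta=\omega_1^N$, the upper bound from \cite{S} and Theorem~\ref{main}(3) both apply in $N$.
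\end{proof}

Mitchell observes that a boldface lower bound at the level $\Sigma^1_4$ requires the measurable cardinals of $K$ to be cofinal in $\omega_1$. So for $n=0$ the hypothesis of Theorem~\ref{main}(3) is necessary, and by clause (1) of the corollary its conclusion about sets of ordinals is sharp.

Two questions remain open. We have proved the $\Sigma^1_3$ upper bound only for sets of ordinals and below $\sword$. For arbitrary members of $H_{\omega_1}$, or up to $o(\kappa)=\kappa^{++}$, Proposition~\ref{upper} gives a $\Sigma^1_4$ operation, and we do not know whether a $\Sigma^1_3$ operation suffices. For $n>0$, we do not know whether $\Delta^1_{n+5}$ can be improved to the analogue of Proposition~\ref{upper}. Our proof depends on fact (B), which is not available beyond $0^{\P}$.

\end{document}
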